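\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of Rapid Mixing in the Hard Disk Model\\ via a Two-Disk Entropy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hayes and Moore that the Markov chain which relocates one of $n$ hard disks at a time mixes in $O(n \log n)$ steps up to density $0.154483$. Their proof uses path coupling, with a metric found by solving a linear program numerically. Ours needs neither an optimized metric nor a computer. Its main tool is an entropy inequality for two disks, in which the geometry enters through one classical bound on the Fourier transform of a disk. The argument works at every density below $7/44 = 0.15909\ldots$
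\end{abstract}

\section{Introduction}

In the hard disk model, $n$ disks of radius $r$ are placed at random on a unit torus, subject only to the rule that they may not overlap. Simulations indicate that the system remains a fluid until the disks cover about $70\%$ of the torus, after which order sets in~\cite{BK}. Rigorous results are confined to much lower densities.

Ever since Metropolis et al.~\cite{metropolis}, the standard way to sample from the model has been to move one disk at a time. When the proposed position is uniform on the whole torus, Kannan, Mahoney, and Montenegro~\cite{KMM} proved that $O(n \log n)$ steps suffice at densities below $1/8$. Hayes and Moore~\cite{HM} raised this to $0.154483$ by a computer-assisted argument.

This paper gives a proof of their theorem, with a slightly better constant, that can be checked entirely by hand.

The idea is to follow the relative entropy of one copy of the chain, instead of the distance between two copies. Differentiating once reduces the problem to an inequality about two disks, with all the others frozen. That inequality involves the quadratic form that counts overlapping pairs of positions, and it needs only a lower bound on this form. The most negative eigenvalue of the form is at most one seventh of the largest in absolute value, and this factor of seven takes the place of the optimized metric.

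\section{Preliminaries}

\subsection{Configurations of Hard Disks}

A \emph{configuration} is a tuple $X = (x_1,\dots,x_n)$ of points of the two-dimensional unit torus whose pairwise distances are at least $2r$. We write $\Omega$ for the set of configurations, $\mu$ for the uniform distribution on $\Omega$, and $\Exp$ for expectation under $\mu$. The \emph{density} is $\rho = n\pi r^2$. We assume throughout that $n \ge 2$ and $\rho < 1/4$.

Following~\cite{HM}, we call the open disk $Z(x)$ of radius $2r$ around $x$ its \emph{danger zone}. Its area is
\[
v = 4\pi r^2 = 4\rho/n \, .
\]
The \emph{free region} of disk $i$ is the complement of the danger zones of the other disks. Its area $A_i$ does not depend on $x_i$, and $A_i \ge 1-(n-1)v \ge 1-4\rho$.

\subsection{The Single-Disk Global-Move Dynamics}

In each step, the dynamics draws a label $i$ and a point $z$ of the torus, uniformly and independently. It moves disk $i$ to $z$ if $z$ lies in the free region of disk $i$, and otherwise does nothing. For a function $f$ on $\Omega$, let $E_i f$ be the average of $f$ as $x_i$ ranges over this free region. Thus $E_i$ is conditional expectation under $\mu$ given the other disks, and the transition operator is
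\begin{equation}
\label{eq:P}
Pf = \frac{1}{n} \sum_{i=1}^n \bigl( A_i \, E_i f + (1-A_i) f \bigr) \, .
\end{equation}
This operator is self-adjoint in $L^2(\mu)$, so one step takes the distribution $f\mu$ to $(Pf)\mu$.

The mixing time $\tmix(\epsilon)$ is the number of steps needed to come within total variation distance $\epsilon$ of $\mu$ from every initial configuration, and $\tau = \tmix(1/4)$. As in~\cite{HM}, the critical density $\rho_c$ is the threshold for efficient sampling, so rapid mixing gives a lower bound on $\rho_c$. The result we reprove is the following.

\begin{theorem}[Hayes and Moore~\cite{HM}]
\label{thm:HM}
If $\rho \le 0.154483\ldots$, then $\tau = O(n \log n)$. Hence $\rho_c \ge 0.154483\ldots$
\end{theorem}

For comparison, we recall how it was proved. Path coupling~\cite{BD} considers two configurations that differ in one disk. In the coupling of~\cite{KMM}, a step removes the disagreement with probability at least $(1-4\rho)/n$ and creates another with probability at most $4\rho/n$, which gives the threshold $1/8$. Hayes and Moore instead charge $d(\ell)$ for a disk displaced by $\ell$, and exchange labels when this lowers the cost. Contraction then becomes a family of inequalities, one for each $\ell$, involving integrals of the unknown function $d$ over crescents. They discretize $d$ into $256$ values and test the feasibility of the resulting linear program numerically. Since $d(\ell)$ can be arbitrarily small, a further argument turns closeness into coalescence. We use none of these steps.

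\section{Related Work}

We know of no other proof of Theorem~\ref{thm:HM}. Later work has certified the gaseous phase at higher densities, but by means of chains in which the number of disks varies. Helmuth, Perkins, and Petti~\cite{HPP} reached density $1/6$ in this way, and G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller~\cite{GJMPPS} go further. Kuchukova, Vempala, and Zhang~\cite{KVZ} combine such a chain with rejection sampling to obtain a prescribed number of spheres. For the discrete analogue of our problem, independent sets of a given size in a graph of bounded degree, optimal mixing is due to Jain, Michelen, Pham, and Vuong~\cite{JMPV}.

Our proof borrows three ideas. The first is to prove an entropy inequality by differentiating both sides along a Markov process, as Bakry and \'Emery did for diffusions~\cite{BE}. This method was adapted to jump processes by Caputo, Dai Pra, and Posta~\cite{CDP}, and to hard-core birth-and-death dynamics by Dai Pra and Posta~\cite{DP}.

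The second is to freeze all but two particles. For spectral gaps this is Oppenheim's trickle-down theorem~\cite{Opp}. Our Section~\ref{sec:decay} is an entropy counterpart of its recent short proof by Chen and Liu~\cite{CL}.

The third is that only the negative part of the spectrum of the interaction matters. Kondratiev, Kuna, and Ohlerich~\cite{KKO} used this for birth-and-death dynamics in the continuum, and Alev and Lau~\cite{AL} used it for independent sets of a given size. G\"obel et al.~\cite{GJMPPS} compute the relevant constant for disks, $7.559\ldots$, which we round down to $7$. A spectral gap of order $1/n$ does not by itself give $O(n \log n)$ mixing. The ingredient we add is Lemma~\ref{lem:two}, which applies the spectral bound directly to entropy.

\section{Main Result}

The following statement contains Theorem~\ref{thm:HM}.

\begin{theorem}
\label{thm:main}
Let $\rho < 7/44$ and $\gamma = 1 - 44\rho/7$. For $0<\epsilon<1$, the single-disk global-move dynamics satisfies
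\[
\tmix(\epsilon) = O\bigl( \gamma^{-1} \, n \log (n/\epsilon) \bigr) \, ,
\]
with an absolute implied constant. In particular, $\tau = O(n \log n)$ whenever $\rho \le 0.159$, and $\rho_c \ge 7/44$.
\end{theorem}

From now on $\rho < 7/44$. It is convenient to set
\[
\kappa = \frac{16\rho}{7(1-4\rho)} < 1 \, , \qquad \text{so that} \qquad \gamma = (1-4\rho)(1-\kappa) \, .
\]
Call a function $f$ on $\Omega$ \emph{regular} if $\Exp f = 1$, it is invariant under permuting the disks, and it is bounded above and below by positive constants. Note that $P$ preserves regularity. For regular $f$, put $u = f/E_1 f$ and define
\[
D(f) = \Exp\bigl[ (f - E_1 f) \log u \bigr] \, , \qquad
C(f) = \Exp\bigl[ (E_2 f - f) \log u \bigr] \, .
\]
The integrand of $D$ is nonnegative. As we will see, $D$ is the rate at which resampling disk $1$ lowers its relative entropy given the other disks, and $C$ is the rate at which resampling disk $2$ raises it. The heart of the proof is that the first effect outweighs $n-1$ copies of the second.

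\begin{lemma}[Two-disk inequality]
\label{lem:two}
Every regular $f$ satisfies $(n-1)\,C(f) \le \kappa \, D(f)$.
\end{lemma}

We first show that this makes entropy decay, then prove it, and finally deal with the initial configuration.

\subsection{Entropy Decay}
\label{sec:decay}

Let $\phi(s) = s \log s$. The relative entropy of $f\mu$ with respect to $\mu$ is $H(f) = \Exp[\phi(f)]$.

\begin{lemma}
\label{lem:decay}
Every regular $f$ satisfies $H(Pf) \le (1-\gamma/n) \, H(f)$.
\end{lemma}

\begin{proof}
Let $I(f) = H(f) - H(E_1 f)$. By~\eqref{eq:P}, the convexity of $\phi$, and the symmetry of $f$,
\[
H(Pf) \le H(f) - \Exp\bigl[ A_1 \bigl( E_1 \phi(f) - \phi(E_1 f) \bigr) \bigr] \le H(f) - (1-4\rho)\, I(f) \, ,
\]
where the last step uses $E_1\phi(f) \ge \phi(E_1 f)$. So it suffices to prove
\begin{equation}
\label{eq:tensor}
n \, I(f) \ge (1-\kappa) \, H(f) \, .
\end{equation}

Consider the auxiliary process in which each disk, at rate $1$, is resampled uniformly from its free region. It evolves $f_0 = f$ according to $\dot f_t = \sum_i (E_i f_t - f_t)$. Each $f_t$ is regular, with the same bounds as $f$, so we may differentiate under the expectation. Using symmetry, and the fact that $E_1 f_t - f_t$ is orthogonal to $\log E_1 f_t$, we get
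\begin{align*}
\frac{\dd}{\dd t} H(f_t) &= \Exp\bigl[ \dot f_t \log f_t \bigr] = -n \, D(f_t) \, , \\
\frac{\dd}{\dd t} I(f_t) &= \Exp\Bigl[ \dot f_t \log \frac{f_t}{E_1 f_t} \Bigr] = -D(f_t) + (n-1)\, C(f_t) \, .
\end{align*}
By Lemma~\ref{lem:two}, then, $n I(f_t) - (1-\kappa) H(f_t)$ is nonincreasing. If $f_t \to 1$ uniformly, this quantity tends to zero, and~\eqref{eq:tensor} follows.

The convergence is just ergodicity, and any rate will do. With positive probability, the updates in one unit of time form $n$ rounds, where round $i$ resamples disks $n, n-1, \dots, i$ in that order. Fix a target $(y_1,\dots,y_n) \in \Omega$. In round $i$, each of the disks $n,\dots,i+1$ lands outside $Z(y_i)$ with conditional probability at least $1-nv>0$. If they all do, and disks $1,\dots,i-1$ are at their targets, then the new position of disk $i$ has probability density at least $1$ at $y_i$. Hence the distribution at time $1$ is at least $\delta\mu$, for some $\delta>0$ that does not depend on the starting point. So $\sup f_t - \inf f_t$ shrinks by a factor $1-\delta$ in each unit of time, while $\Exp f_t = 1$.
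\end{proof}

\subsection{Analysis of Two Disks}

For bounded real functions $g$ and $g'$ on the torus, let
\[
B(g,g') = \iint_{\|x-y\| < 2r} g(x) \, g'(y) \,\dd x \,\dd y \, .
\]
We need two simple estimates. The first is classical, and we include a proof to avoid relying on tables.

\begin{lemma}
\label{lem:fourier}
For every such $g$, we have $B(g,g) \ge -\frac{v}{7} \int g^2$.
\end{lemma}

\begin{proof}
The Fourier coefficient of the indicator of $Z(0)$ at $m \in \mathbb{Z}^2$ is $v \, w(4\pi r \|m\|)$, where $w(s) = 2J_1(s)/s$ and $J_k$ is the Bessel function of order $k$. By Parseval's identity it suffices to show that $w \ge -1/7$. Since $w(0)=1$ and $w(s) \to 0$ as $s \to \infty$, we need only check critical points $s>0$. We use the standard identities~\cite[Section 9.1]{AS}
\[
w' = -\frac{2J_2}{s} \, , \qquad J_{k-1} + J_{k+1} = \frac{2k}{s} J_k \, , \qquad J_0^2 + 2\sum_{k \ge 1} J_k^2 = 1 \, .
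\]
At a critical point, the first two give $(J_0,\dots,J_5) = w \cdot (1,\; s/2,\; 0,\; -s/2,\; -3,\; s/2 - 24/s)$. The third then gives
\[
1 \ge w^2 \left( \frac{3s^2}{2} + \frac{1152}{s^2} - 29 \right) \ge \bigl( 48\sqrt{3} - 29 \bigr) w^2 \ge 49 w^2 \, . \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:scalar}
If $s > -1$ and $b \le 7$, then $4 s \log(1+s) \ge 2bs - b^2$.
\end{lemma}

\begin{proof}
The function $\log(1+s)/s$ is decreasing, and it exceeds $1/4$ at $s=7$. So for $s \le 7$ the left side is at least $s^2 \ge 2bs-b^2$. For $s > 7$ the right side is at most $14s - 49$, so it is enough that $4 \log s + 49/s \ge 14$. This expression is smallest at $s = 49/4$, where it equals $4 + 8\log(7/2) > 14$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Freeze disks $3,\dots,n$. Let $S$ be the complement of their danger zones, and let $A \ge 1-(n-2)v$ be its area. The pair $(x,y) = (x_1,x_2)$ is then uniform on
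\[
G = \{ (x,y) \in S^2 : \|x-y\| \ge 2r \} \, .
\]
By symmetry there is a single function $h$ on $S$ with $E_2 f = h(x)$ and $E_1 f = h(y)$. Thus $u = f/h(y)$. Up to a common normalizing factor, the conditional versions of $C$ and $D$ are
\[
C_0 = \iint_G \bigl( h(x) - f \bigr) \log u \, , \qquad
D_0 = \iint_G h(y) \, (u-1) \log u \, .
\]
It suffices to show $(n-1) C_0 \le \kappa D_0$, and then average over the frozen disks.

Both sides scale linearly with $f$, so we may rescale $f$ to make $\int_S h = A$. Let $\xi = h-1$ on $S$, and $\xi = 0$ elsewhere. Since $\int \xi = 0$, every bounded $g$ that vanishes outside $S$ satisfies
\begin{equation}
\label{eq:complement}
\iint_G g(x) \, \xi(y) = -B(g,\xi) \, .
\end{equation}
Also, by the definition of conditional expectation,
\begin{equation}
\label{eq:marginal}
\iint_G g(x) \, f = \iint_G g(x) \, h(x) \, , \qquad \iint_G f = \iint_G h(y) \, , \qquad \iint_G u = \iint_G 1 \, .
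\end{equation}

Entropy does not control $\xi^2$ where $\xi$ is large, so we apply Lemma~\ref{lem:fourier} only after truncating. Write $\xi = b + q$, where $b = \min(\xi,7) \ge -1$ and $q \ge 0$, and put
\[
U = \int b^2 \, , \qquad V = \int bq = 7 \int q \, .
\]
Lemma~\ref{lem:fourier} and the bounds $b \ge -1$ and $q \ge 0$ give
\begin{equation}
\label{eq:B}
B(b,b) \ge -\frac{v}{7} \, U \, , \qquad B(b,q) \ge -\frac{v}{7} \, V \, , \qquad B(q,q) \ge 0 \, .
\end{equation}
We now compare both $C_0$ and $D_0$ with $U+2V$.

By~\eqref{eq:marginal}, subtracting $\log h(x)$ from $\log u$ does not change $C_0$. Using $\log s \le s-1$, and then \eqref{eq:marginal}, \eqref{eq:complement}, and~\eqref{eq:B} in turn,
\begin{align*}
C_0 &= \iint_G \left( h(x) \log \frac{u}{h(x)} + f \log \frac{h(x)}{u} \right)
\le \iint_G \bigl( u - h(x) + h(x)h(y) - f \bigr) \\
&= \iint_G \xi(x) \, \xi(y) = -B(\xi,\xi) \le \frac{v}{7} \, (U+2V) \, .
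\end{align*}

For $D_0$, apply Lemma~\ref{lem:scalar} with $s = u-1$ and $b = b(x)$, and then use~\eqref{eq:marginal}:
\begin{align*}
4 D_0 &\ge \iint_G \Bigl( 2 b(x) \bigl( f - h(y) \bigr) - b(x)^2 h(y) \Bigr) \\
&= 2 \iint_G b(x) \, \xi(x) - 2 \iint_G b(x) \, \xi(y) - \iint_G b(x)^2 h(y) \, .
\end{align*}
The first of these three integrals is at least $(A-v)(U+V)$, because $b\xi \ge 0$ and each $x$ excludes an area at most $v$ for $y$. The second equals $-B(b,\xi) \le \frac{v}{7}(U+V)$. The third is at most $AU$. Therefore
\[
4 D_0 \ge A (U+2V) - \frac{16v}{7} (U+V) \ge \left( A - \frac{16v}{7} \right) (U+2V) \, .
\]

Finally, $7A - 16v \ge 7(1-4\rho) - 2v > 0$. Combining the two estimates, and using $nv = 4\rho$ and $\kappa<1$,
\[
(n-1) \, C_0 \le \frac{4(n-1)v}{7A-16v} \, D_0 \le \frac{16\rho - 4v}{7(1-4\rho) - 2v} \, D_0 \le \kappa \, D_0 \, . \qedhere
\]
\end{proof}

\subsection{Starting from an Arbitrary Configuration}

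A point mass has infinite relative entropy and is not symmetric. A short initial run of the chain removes both obstacles.

\begin{lemma}
\label{lem:start}
For $0<\epsilon<1$ there is a $T = O(n \log(n/\epsilon))$ with the following property. From any $X \in \Omega$, the distribution after $T$ steps is within total variation distance $\epsilon/2$ of $f\mu$, for some regular $f \le T^n + 1$.
\end{lemma}

\begin{proof}
First start the chain from a uniformly random relabelling of $X$. Each step moves any given disk with probability at least $(1-4\rho)/n \ge 1/(3n)$. So the probability $\eta$ that some disk has not moved by time $T$ satisfies $0 < \eta \le n \eee^{-T/(3n)} \le \epsilon/4$, for a suitable $T$. If every disk has moved, the configuration is $(z_{t_1},\dots,z_{t_n})$ for some distinct times $t_i \le T$, where $z_t$ is the point proposed at time $t$. There are at most $T^n$ choices of these times, and for each fixed choice the $n$ points are independent and uniform. By a union bound, this part of the distribution is $g\mu$ for a symmetric $g$ with $0 \le g \le T^n$. Then $f = g + \eta$ is regular, and $f\mu$ is within $\eta$ of the distribution at time $T$.

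It remains to show that the relabelling changes the distribution at time $T$ by at most $\epsilon/4$. (This step is unnecessary if relabelled configurations are identified, as they are in the metric of~\cite{HM}.) Let $X'$ denote $X$ with two disks exchanged, say $1$ and $2$. Run the chain for $n$ steps from $X$ and from $X'$, with the same labels and proposals. If no proposal falls in $Z(x_1) \cup Z(x_2)$, the two copies accept the same moves. If moreover disks $1$ and $2$ are each chosen exactly once, and both moves are accepted, the copies end up equal. All this happens with probability at least
\[
\frac{n-1}{n} \left( 1 - \frac{2}{n} \right)^{n-2} (1-2v)^{n-2} \, \bigl( 1-(n+1)v \bigr)^2 \ge c \, ,
\]
where $c>0$ is an absolute constant because $nv < 7/11$ and $n \ge 2$.

This bound can be iterated. The signed measure $\nu_k = P^{kn}(X,\cdot) - P^{kn}(X',\cdot)$ changes sign under the exchange, so its negative part is the image of its positive part $\nu_k^+$. Hence
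\[
\nu_{k+1} = \int \bigl( P^n(Y,\cdot) - P^n(Y',\cdot) \bigr) \,\dd\nu_k^+(Y) \, ,
\]
and by induction the total variation distance $\nu_k^+(\Omega)$ is at most $(1-c)^k$. Every relabelling is a product of fewer than $n$ exchanges, so at time $T = kn$ it has an effect of at most $n(1-c)^k$. This is at most $\epsilon/4$ for some $k = O(\log(n/\epsilon))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ and $f$ from Lemma~\ref{lem:start}, and run the chain for $t$ more steps. By Lemma~\ref{lem:decay},
\[
H(P^t f) \le \eee^{-\gamma t/n} H(f) \le \eee^{-\gamma t/n} \log (T^n+1) \, ,
\]
which is at most $\epsilon^2/2$ for some $t = O(\gamma^{-1} n \log(n/\epsilon))$. By Pinsker's inequality, the total variation distance between $(P^t f)\mu$ and $\mu$ is then at most $\sqrt{H(P^t f)/2} \le \epsilon/2$. Thus $\tmix(\epsilon) \le T+t$.
\end{proof}

\section{Further Improvement}

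We chose the constants $7$ and $4$ in Lemmas~\ref{lem:fourier} and~\ref{lem:scalar} to keep the arithmetic simple, and sharpening them gains little. The estimate of $B(b,q)$ in~\eqref{eq:B} looks more wasteful. It allows $h$ to vanish throughout the danger zone of every point where $h$ is large, and a better treatment of this term may raise the threshold.

Like the proofs in~\cite{KMM,HM}, ours bounds the free area by $1-4\rho$, so no such refinement can pass $\rho = 1/4$. Going beyond that point would require information about typical configurations of the frozen disks.

\end{document}
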